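\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Non-perturbative solution of matricial $\Phi^3_D$ quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf MSC 2020:} 81T08, 81T75, 35Q15

\begin{abstract}\noindent
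We prove that the solution of the $\Phi^3$ matrix model found by Grosse, Sako and Wulkenhaar is the limit of a convergent matrix integral. For the Moyal spectrum in dimension $D=2,4,6$ we remove the cut-off at finite volume $V$, without expanding in the genus or in the coupling constant. The genus expansion of every correlation function is then asymptotic, with remainder at most $C^K(2K)!\,V^{-2K}$ after $K$ terms. This holds for every real coupling below the critical one, where the contour of integration is complex, and in $D\le4$ for every imaginary coupling.

At fixed $V$ and small coupling, the correlation functions are Borel sums of the renormalised perturbation series, lateral ones if the coupling is real. The just renormalisable case $D=6$ is included.
\end{abstract}

\section{Introduction}

The cubic matrix model with an external matrix was introduced by Kontsevich \cite{Kon} in order to prove Witten's conjecture \cite{Wit} on intersection numbers. Makeenko and Semenoff \cite{MS} solved its planar equation. Grosse and Steinacker \cite{GS} recognised in it the $\Phi^3$ field theory on Moyal space with harmonic term, and renormalised it genus by genus.

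Grosse, Sako and Wulkenhaar \cite{GSW} obtained all planar correlation functions in dimension $D=2$. Their main theorem is a closed formula for $B\geq3$ boundary components, conditional on an identity for Bell polynomials. The solution was extended to $D=4,6$ in \cite{GSW2}, and to every genus by Grosse, Hock and Wulkenhaar \cite{GHW}. These papers solve Schwinger-Dyson equations in which $1/V$, the inverse volume of the Moyal deformation, is a formal parameter. They do not show that the correlation functions of an integral exist without cut-off, or that they approach the planar solution.

Less is known about the integral itself. Kanomata and Sako \cite{KS} wrote its correlation functions in terms of Airy functions for finite matrices. Bertola and Cafasso \cite{BC} identified it with the tau function of a Riemann-Hilbert problem, and proved convergence to the Painlev\'e~I hierarchy for specially chosen external matrices. If the external matrix is a multiple of the identity, the genus expansion is proved in \cite{BD,BDY}, in the spirit of \cite{EM}. For the quartic model on the Moyal plane there is the construction of Wang \cite{Wang}. We know of no corresponding result for $\Phi^3_D$.

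\smallskip

In this paper we construct the renormalised $\Phi^3_D$ model from its integral. Theorem~\ref{thm:main} removes the cut-off at finite large $V$ and proves the genus expansion with a factorial remainder bound. The formula of \cite{GSW} thereby becomes an unconditional limit theorem. It holds on the whole subcritical real interval in $D=2,4,6$, and on the whole imaginary axis in $D=2,4$. Theorem~\ref{thm:Borel} proves Borel summability in the coupling constant, uniformly in $V\geq1$ and in the cut-off. Proposition~\ref{prop:allV} removes the cut-off for arbitrary $V$, up to a discrete set of couplings.

We use the Riemann-Hilbert problem of \cite{BC} and the Airy parametrix of the Deift-Zhou method \cite{DKMVZ}. The spectral variable is shifted by the constant $c$ of \cite{MS}. After this shift the counterterms turn the finite product in the jump matrix into a convergent infinite product. The main estimates, in section~\ref{sec:rays}, show that the jump is small on three straight rays, uniformly in the size of the matrices. The coefficients of the resulting expansion are not new; we identify them by Kontsevich's theorem.

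\section{Prelude: Airy functions and intersection numbers}

For $j\in\mathbb Z$ let $A_j(u)=2\sqrt\pi\,\ee^{-\ii\pi j/3}\Ai(\ee^{2\pi\ii j/3}u)$. Then
\begin{equation}\label{Airy}
A_{j+3}=-A_j,\qquad A_{j+1}-A_j=A_{j+2},\qquad A_jA_{j+1}'-A_j'A_{j+1}=-2\ii .
\end{equation}
Put $\xi=\frac23w^3$. In closed subsectors of $|\arg w-\frac{2\pi j}3|<\frac\pi2$, and for $|\xi|\geq1$, the functions
\begin{equation}\label{Airy-as}
w^{1/2}\ee^{\xi}A_j(w^2)\qquad\text{and}\qquad -w^{-1/2}\ee^{\xi}A_j'(w^2)
\end{equation}
have asymptotic series in $1/\xi$ which start with $1$ and do not depend on $j$. The remainder after $K\geq1$ terms is at most $C^KK!\,|\xi|^{-K}$ \cite[\S9.7]{DLMF}.

Let $\mathcal H_n$ be the space of Hermitean $n\times n$ matrices and $\Delta$ the Vandermonde determinant. For $\gamma\neq0$ and any complex matrix $Y$ with eigenvalues $y_a$ one has \cite{Kon,BC}
\begin{equation}\label{KI}
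\int_{\gamma M\in1+\ii\mathcal H_n}\!\!dM\,\ee^{\gamma^3\tr(\frac13M^3-YM)}=\text{const}\cdot\cA(y),\qquad
\cA(y):=\frac{\det\big(\Ai^{(j-1)}(\gamma^2y_a)\big)_{a,j=1}^n}{\Delta(y)} .
\end{equation}
The integral converges absolutely, the constant is non-zero, and $\cA$ is entire.

Let $F_g(t_0,t_1,\dots)$ be the generating function of the intersection numbers $\langle\tau_{k_1}\cdots\tau_{k_B}\rangle_g$. These vanish unless $\sum k_\beta=3g-3+B$. Write $F=\sum_g\eps^{2g-2}F_g$ and $\partial_k=\partial/\partial t_k$. We use the string equation $\partial_0F=\sum_kt_{k+1}\partial_kF+t_0^2/(2\eps^2)$, the dilaton equation, and $\langle\tau_{k_1}\cdots\tau_{k_B}\rangle_0=(B-3)!/\prod k_\beta!$ \cite{Wit}. For $s=0$ the next statement is Kontsevich's theorem \cite{Kon}.

\begin{lem}\label{lem:Kon}
Fix $n$, numbers $z_a>0$ and the real ratio $s/\eps$. Let $\gamma=(2\eps)^{-1/3}$ and $p_k=\sum_az_a^{-k}$. As $\eps\downarrow0$, up to a constant depending only on $n,\eps$,
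\[
\log\cA(z^2+s)\sim\frac{s^3}{48\eps^2}-\frac1\eps\sum_a\Big(\frac{z_a^3}3+\frac{sz_a}2\Big)-\frac12\sum_{a,b}\log(z_a+z_b)+F(t),
\]
where $t_k=-\frac s2\delta_{k,0}-(2k-1)!!\,\eps\,p_{2k+1}$.
\end{lem}

\begin{proof}
The expansion for $s=0$ is locally uniform in $z$. It therefore suffices to show that $\partial_s-\sum_a(2z_a)^{-1}\partial_{z_a}$ annihilates the right-hand side. The first three terms give $\frac{s^2}{16\eps^2}+\frac{sp_1}{4\eps}+\frac{p_1^2}4=\frac{t_0^2}{4\eps^2}$. The last one gives $-\frac12\partial_0F+\frac12\sum_kt_{k+1}\partial_kF=-\frac{t_0^2}{4\eps^2}$.
\end{proof}

Given numbers $\rho_0\neq0,\rho_1,\rho_2,\dots$ and $2g-2+B>0$, we put
\begin{equation}\label{Fgk}
F_{g;k_1\dots k_B}(\rho):=\partial_{k_1}\cdots\partial_{k_B}F_g\Big|_{t_0=0,\ t_1=1-\rho_0,\ t_{l+1}=-(2l+1)!!\rho_l\ (l\geq1)} .
\end{equation}
By the dilaton equation and the dimension constraint this is a polynomial in $\rho_0^{-1},\rho_1,\rho_2,\dots$, and it vanishes for $\sum k_\beta>3g-3+B$. The function $F_0$ and its first two derivatives vanish at $t_0=0$.

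\section{The setup}

We follow \cite{GSW,GSW2} with mass $\mu=1$. Let $D=2d\in\{2,4,6\}$. The matrix indices are $a\in\mathbb N^d$ with $|a|=a_1+\dots+a_d\leq\cN$, and $n$ is their number. Put
\[
e_a=1+2|a|V^{-1/d},\qquad X_a=e_a^2,\qquad\Lambda^2=\cN V^{-1/d},\qquad\eps=-\frac{4\lambda^2}V .
\]
We regard $e$ and $X$ as diagonal matrices. The action is
\begin{equation}\label{action}
S=V\tr\Big(ZE\Phi^2+\Big(\kappa+\nu E+\frac{Z-1}{\lambda}E^2\Big)\Phi+\frac{\lambda Z}3\Phi^3\Big),\qquad E=\frac{e+\lambda\nu}2 .
\end{equation}
Substitute $2\lambda\Phi=\alpha M-e-\lambda\nu$, where $Z=\alpha^{-2}$. Up to a constant this gives $-S=\frac{\alpha}{2\eps}\tr(\frac13M^3-(X+\sigma)M)$, with $\sigma=-\lambda^2\nu^2-4\lambda\kappa$.

Choose a value $\theta$ of $\arg\eps$. It is $\theta=0$ for imaginary $\lambda$ and $\theta=\pi$ for real $\lambda$. Let $\gamma^3=\alpha/(2\eps)$ with $3\arg\gamma=\arg\alpha-\theta$, using the principal value of $\arg\alpha$. We define
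\begin{equation}\label{Z}
\cZ[J]:=\int_{\gamma M\in1+\ii\mathcal H_n}\!\!dM\,\ee^{-S+V\tr J\Phi}
=\text{const}\cdot\ee^{-\frac V{2\lambda}\tr J(e+\lambda\nu)}\,\cA\big(\operatorname{spec}(X+\sigma+4\lambda J)\big).
\end{equation}
If $\lambda$ is imaginary, $\alpha>0$ and $E>0$, Cauchy's theorem shows that this is the integral over Hermitean $\Phi$. In particular this is so for $D=2$. For other $\theta$ it is the analytic continuation of that integral.

Take pairwise different indices $a^\beta_i$, where $1\leq\beta\leq B$ and $1\leq i\leq N_\beta$, and let $N=\sum N_\beta$. Put $\mathbb J_\beta=J_{a_1^\beta a_2^\beta}\cdots J_{a^\beta_{N_\beta}a_1^\beta}$. The correlation function
\[
G=G_{|a^1_1\dots a^1_{N_1}|\dots|a^B_1\dots a^B_{N_B}|}
\]
is $V^{B-2}$ times the coefficient of $\mathbb J_1\cdots\mathbb J_B$ in $\log\cZ[J]$. It is defined whenever $\cZ[0]\neq0$.

\subsection{Counterterms}

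For a parameter $c$ put $\zeta_a=\sqrt{X_a+c}$, so that $\zeta_0=\sqrt{1+c}$, and
\begin{align}
W(z)&=\alpha z-\lambda\nu-\eps\sum_a\frac1{\zeta_a(z+\zeta_a)},\nonumber\\
h(z)&=\alpha+\eps\sum_a\frac1{\zeta_a(\zeta_a^2-z^2)}=:\sum_{l\geq0}\rho_lz^{2l}.\label{Wh}
\end{align}
We use the counterterms of \cite{GSW2,GHW}. For $D\leq4$ we take $\alpha=1$, and for $D=6$
\[
\alpha=\zeta_0-\eps\sum_a\frac1{\zeta_a(\zeta_0+\zeta_a)^2}.
\]
For $D=2$ we take $\nu=0$, and for $D\geq4$ we fix $\nu$ by $W(\zeta_0)=1$. Finally $\kappa$ is fixed by
\begin{equation}\label{s}
\sigma=c+s,\qquad s=-\frac{2\eps}\alpha\sum_a\frac1{\zeta_a}.
\end{equation}

After inserting $\alpha$ and $\nu$, the summands in $W$ and $h$ are $O(e_a^{-d-1})$, locally uniformly in $z$. Moreover
\begin{equation}\label{count}
V^{-1}\#\{a:e_a\leq t\}\leq t^d\qquad(V\geq1).
\end{equation}
Hence $W$, $h$ and the $\rho_l$ converge as $\cN\to\infty$. They also converge in the \emph{continuum limit} $V,\Lambda\to\infty$, in which
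\[
-\eps\sum_af(e_a)\longrightarrow\frac{4\lambda^2}{(d-1)!}\int_0^\infty x^{d-1}f(1+2x)\,dx .
\]

The one remaining normalisation condition of \cite{GSW,GSW2} reads, in this limit,
\begin{equation}\label{c}
(1-\zeta_0)\Big(\frac{1+\zeta_0}2\Big)^{\delta_{D,6}}=\frac{4\lambda^2}{(d-1)!}\int_0^\infty\frac{x^{d-1}\,dx}{\zeta(\zeta_0+\zeta)^d},\qquad\zeta=\sqrt{(1+2x)^2+c}.
\end{equation}
Let $c(\lambda)$ be its solution with $c(0)=0$, which is holomorphic in $\lambda^2$ near $0$. For $D\leq4$ and imaginary $\lambda\neq0$, monotonicity in $c$ gives a unique solution $c(\lambda)>0$, analytic in $\lambda$. Let $(-\lambda_c,\lambda_c)$ be the largest real interval to which $c(\lambda)$ continues with $c>-1$ and with positive continuum value of $\rho_0$. For $D=2$ one has $\lambda_c=0.490686\dots$, and $\rho_0$ vanishes there \cite{GSW}.

\subsection{The formal solution}

With $z_\beta=\sqrt{X^\beta+c}$ define
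\begin{align}
G^{(0)}(X^1)&=\frac{W(z_1)-\sqrt{X^1}}{2\lambda},\qquad
G^{(0)}(X^1|X^2)=\frac{4\lambda^2}{z_1z_2(z_1+z_2)^2},\nonumber\\
G^{(g)}(X^1|\dots|X^B)&=(-2\lambda)^{4g+3B-4}\sum_{k_1,\dots,k_B}F_{g;k_1\dots k_B}(\rho)\prod_{\beta=1}^B\frac{(2k_\beta+1)!!}{z_\beta^{2k_\beta+3}},\label{Gg}
\end{align}
the second line for $2g-2+B>0$. For general $N_\beta$, let $G^{(g)}$ be $(4\lambda)^{N-B}$ times the divided difference of (\ref{Gg}), taken in each variable $X^\beta$ at the points $X_{a_1^\beta},\dots,X_{a^\beta_{N_\beta}}$. The term $\sqrt{X^1}$ is omitted if $N\geq2$. This is the genus expansion of \cite{GSW,GSW2,GHW}, written in intersection numbers. In genus zero it takes the form given in \cite{GSW}:

\begin{lem}\label{lem:planar}
Let $\mathcal R(u)=\sum_{l\geq0}\frac{(2l+1)!!}{(l+1)!}\rho_lu^l$. For $B\geq3$,
\begin{equation}\label{planar}
G^{(0)}(X^1|\dots|X^B)=(-2\lambda)^{3B-4}\frac{d^{B-3}}{du^{B-3}}\bigg(\frac{\prod_{\beta}(X^\beta+c-2u)^{-3/2}}{\mathcal R(u)^{B-2}}\bigg)\bigg|_{u=0}.
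\end{equation}
\end{lem}

\begin{proof}
Put $T(u)=\sum_{l\geq1}t_lu^{l-1}/l!=1-\mathcal R(u)$. The genus-zero intersection numbers give
\[
F_{0;k_1\dots k_B}=\sum_{p\geq0}\frac{(B+p-3)!}{p!}\,[u^{B-3}]\,T(u)^p\prod_\beta\frac{u^{k_\beta}}{k_\beta!}
=(B-3)!\,[u^{B-3}]\,\mathcal R(u)^{2-B}\prod_\beta\frac{u^{k_\beta}}{k_\beta!}.
\]
Now use $\sum_k\frac{(2k+1)!!}{k!}u^kz^{-2k-3}=(z^2-2u)^{-3/2}$.
\end{proof}

\section{A Riemann-Hilbert problem and its solution}

In this section the data $\eps,\theta,\alpha,\zeta_1,\dots,\zeta_n$ are arbitrary, and $\gamma,h,\rho_l,s$ are defined from them as above. Put
\[
\phi_0(z)=\frac\alpha\eps\Big(\frac{z^3}3+\frac{sz}2\Big),\qquad
\phi(z)=\frac1\eps\int_0^zt^2h(t)\,dt,\qquad\Pi(z)=\prod_a(\zeta_a+z).
\]
The choice (\ref{s}) of $s$ is exactly what makes
\begin{equation}\label{dress}
\ee^{2\phi(z)}=\ee^{2\phi_0(z)}\,\frac{\Pi(z)}{\Pi(-z)} .
\end{equation}

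Consider angles $\beta_j$, $j\in\mathbb Z$, with $\beta_{j+3}=\beta_j+2\pi$ and $\beta_{-1}<0<\beta_0$. They define three rays $\ell_j=\ee^{\ii\beta_j}\mathbb R_+$, oriented outwards, and sectors $S_j=\{\beta_{j-1}<\arg z<\beta_j\}$. We require that
\[
\chi_j:=3\beta_j-\theta-(2j+1)\pi\quad\text{satisfies}\quad|\chi_j|<\frac\pi2 .
\]
In particular $\ee^{\ii\pi}\ell_j\subset S_{j+2}$.

\begin{defn}
The data are \emph{admissible}, for given rays and a constant $b\in(0,1)$, if the following hold.
\begin{itemize}
\item[(A1)] Each ray makes an angle of at least $3b$ with the real axis, $|\zeta_a|\geq2b$, $|\arg\zeta_a|\leq b$, and $|h(z)|\leq1/b$ for $|z|\leq b$.
\item[(A2)] $\re(\ee^{\ii\chi_j}h(z))\geq b$ for all $z\in\ell_j$ and all $j$.
\end{itemize}
They are \emph{weakly admissible} if (A2) is only required for $z=0$ and for $|z|\geq1/b$.
\end{defn}

We write $U=\{|z|>b,\ |\arg z|<2b\}\subset S_0$.

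\subsection{Airy parametrices}

Assume weak admissibility, and let $\psi$ be $\phi$ or $\phi_0$. A scalar or $\mathbb C^2$-valued function $f$, holomorphic off the rays, is of \emph{type $\psi$} if it is $O(|z|^{1/2})$ at $0$ and
\[
f_+(z)=f_-(z)-\ii\,\ee^{2\psi(z)}f(-z)\qquad(z\in\ell_j).
\]
We write $[f](z)=(f(z),f(-z))$. The jumps of $[f]$ are right multiplications by matrices which depend only on $\psi$.

Condition (A2) at infinity gives $|\arg\alpha+\chi_j|<\frac\pi2$, that is, $|\arg\gamma+\beta_j-\frac{(2j+1)\pi}3|<\frac\pi6$. Define
\[
m^0(z)=z^{1/2}\ee^{\phi_0(z)}\begin{pmatrix}A_j(\gamma^2(z^2+s))\\A_j'(\gamma^2(z^2+s))\end{pmatrix},\qquad z\in S_j .
\]
By (\ref{Airy}) this function is single-valued and of type $\phi_0$, and $\det[m^0]=2z$. By (\ref{Airy-as}) its components are $O(1)$ and $O(z)$ at infinity.

Conditions (A1) and (A2) at $0$ give $|\rho_0|\geq b$ and $|\arg\rho_0+\chi_j|\leq\frac\pi2-b^2$. Choose $\delta<b/2$, depending only on $b$, so small that $|3\eps\phi(z)/(\rho_0z^3)-1|\leq b^2/4$ for $|z|\leq\delta$. Let $w(z)=(3\phi(z)/2)^{1/3}$, with the branch for which $3\arg(w/z)=\arg\rho_0-\theta$ at $z=0$. Then $w/z$ is even, holomorphic and non-zero on this disc. On its intersection with $\overline{S_j}$ we have $|\arg w-\frac{2\pi j}3|\leq\frac\pi2-\frac{b^2}6$. Define there
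\[
m^{\rm loc}(z)=z^{1/2}\ee^{\phi(z)}\begin{pmatrix}(w/z)^{1/2}A_j(w^2)\\(w/z)^{-1/2}A_j'(w^2)\end{pmatrix}.
\]
This function is of type $\phi$ in the disc, and $\det[m^{\rm loc}]=2z$.

Put $P(z)=\left(\begin{smallmatrix}1&1\\-z&z\end{smallmatrix}\right)$. In the plane of $x=z^2$ let $\Gamma$ consist of the clockwise circle $|x|=\delta^2$ and the three rays $\{z^2:z\in\ell_j,\ |z|\geq\delta\}$. We look for $R(x)$, holomorphic off $\Gamma$, with $R(\infty)=1$ and $R_+=R_-Q$, where
\begin{equation}\label{Q}
Q=[m^{\rm loc}]P^{-1}\ \text{ on the circle},\qquad
Q=1-\frac{\ii\,\ee^{2\phi(z)}}{2z}\binom1z\,(z,\,-1)\ \text{ for }z\in\ell_j .
\end{equation}
The matrix $Q$ depends on the data only through $\eps,\theta$ and $h$. It has determinant $1$, is analytic on each arc, and tends rapidly to $1$ at infinity. By construction its cyclic product at each node of $\Gamma$ is $1$.

Let $\cC\mu=C_-(\mu(Q-1))$, where $C_-$ is the boundary value of the Cauchy transform on $L^2(\Gamma)$. We use the standard theory of such problems \cite{Zhou}, \cite[\S7]{DKMVZ}. The operator $1-\cC$ is Fredholm, and its norm distance from $1$ is $O(\|Q-1\|_{L^\infty})$. If it is invertible, then
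\begin{equation}\label{R}
R(x)=1+\frac1{2\pi\ii}\int_\Gamma\frac{\mu(x')(Q(x')-1)}{x'-x}\,dx',\qquad\mu=(1-\cC)^{-1}1,
\end{equation}
is a bounded solution, and $\det R=1$. Invertibility is an open condition on $Q-1\in L^2\cap L^\infty$, and $R$ depends continuously on $Q$, uniformly for $z\in U$. Given $R$, the function
\[
m(z)=R(z^2)\binom1{-z}\quad(|z|>\delta),\qquad m(z)=R(z^2)\,m^{\rm loc}(z)\quad(|z|<\delta)
\]
is of type $\phi$, is $O(z)$ at infinity, and has $\det[m]=2z$. Therefore
\[
k(z,z'):=\frac{\det(m(z),m(-z'))}{z+z'}
\]
is holomorphic on $U\times U$, and $k(z,z)=1$.

\subsection{Solution for small $\eps$}

We say that a quantity $f$ has a \emph{Gevrey expansion} if there are coefficients $f_p$ with
\[
\|f_p\|\leq C^{p+1}p!,\qquad\Big\|f-\sum_{p<K}f_p\eps^p\Big\|\leq C^{K+1}K!\,|\eps|^K\qquad\text{for all }p,K\geq0 .
\]
The $f_p$ may depend on the data, but $C$ may not. This property is preserved by sums, products and bounded linear maps. If $f$ is an operator with $f_0=0$, it also passes to $(1-f)^{-1}$ for small $|\eps|$. To see this, expand the Neumann series over the $2^{K-1}$ compositions $K=p_1+\dots+p_r$ and use $p_1!\cdots p_r!\leq K!$.

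\begin{lem}\label{lem:small}
There is $\eps_0>0$, depending only on the rays, $b$ and $\delta$, such that $1-\cC$ is invertible for all admissible data with $|\eps|\leq\eps_0$. On compact subsets of $U\times U$ the kernel $k$ has a Gevrey expansion with $k_0=1$. Each $k_p$ is a universal polynomial in $z^{\pm1},z'^{\pm1},\rho_0^{-1},\rho_1,\rho_2,\dots$. The bounds on the $k_p$ need only (A1) and $|\rho_0|\geq b$.
\end{lem}

\begin{proof}
On the rays, (A2) gives $|\ee^{2\phi(z)}|\leq\exp(-2b|z|^3/(3|\eps|))$. So there $Q-1$ has the Gevrey expansion $0$ in $L^2\cap L^\infty$.

On the circle we apply (\ref{Airy-as}) with $\xi=\phi(z)$, noting that $|\eps\phi(z)|\geq b\delta^3/4$. This gives a Gevrey expansion of $Q$ with $Q_0=1$. Each $Q_p$ is $(\eps\phi(z))^{-p}$ times a universal Laurent polynomial in $z$. It is meromorphic in $x$ on the disc with its only pole at $0$, and its Laurent coefficients are polynomials in $\rho_0^{-1},\rho_1,\dots$.

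For small $|\eps|$ the Neumann series of $(1-\cC)^{-1}$ converges, and (\ref{R}) gives a Gevrey expansion of $R$ with $R_0=1$. The bounds on its coefficients use only those on the $Q_p$. The coefficients jump only on the circle, where
\[
R_p^{\rm out}-R_p^{\rm in}=\sum_{q=1}^pR^{\rm in}_{p-q}Q_q .
\]
Thus $R_p^{\rm out}$ is the principal part of the right-hand side at $0$. By induction it is a polynomial in $x^{-1},\rho_0^{-1},\rho_1,\dots$. Insert this into the definition of $k$. The numerator vanishes at $z=-z'$ in every order, so the division by $z+z'$ is exact.
\end{proof}

\subsection{Exact formula for the partition function}

For a set $I$ of indices define
\[
\cD=\det\Big(\frac{k(z_a,\zeta_b)}{z_a-\zeta_b}\Big)_{a,b\in I}\Big/\det\Big(\frac1{z_a-\zeta_b}\Big)_{a,b\in I}.
\]
Multiply row $a$ of both determinants by $\prod_{b\in I}(z_a-\zeta_b)$. The denominator becomes $\pm\Delta(z_I)\Delta(\zeta_I)$. The numerator becomes holomorphic and antisymmetric in each set of variables. Hence $\cD$ is holomorphic on $U^I\times U^I$, symmetric in $z_I$, and equal to $1$ at $z_I=\zeta_I$. It is multilinear in $k$, and by Cauchy's estimates it is locally bounded in terms of $k$. It therefore inherits a Gevrey expansion from $k$, with leading term $1$.

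\begin{prop}\label{prop:exact}
Let the data be weakly admissible and $1-\cC$ invertible. Let $z_a\in U$ for $a\in I$, and $z_a=\zeta_a$ otherwise. Then $\cA(\zeta^2+s)\neq0$, and
\begin{equation}\label{exact}
\frac{\cA(z^2+s)}{\cA(\zeta^2+s)}=\cD\,\prod_a\ee^{\phi_0(\zeta_a)-\phi_0(z_a)}\prod_{a,b}\Big(\frac{\zeta_a+\zeta_b}{z_a+z_b}\Big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that the $\zeta_a$ are distinct. Let $\mathcal P$ be the span of the functions $\Ai^{(j)}(\gamma^2(x+s))$, $0\leq j<n$. By Airy's equation it consists of the functions $p(x)\Ai+q(x)\Ai'$, with the same argument, for polynomials with $2\deg p\leq n-1$ and $2\deg q\leq n-2$.

For an index $b$ consider
\[
f(z)=\Pi(-z)\,\frac{\det(m(z),m(-\zeta_b))}{\zeta_b^2-z^2}.
\]
It has no poles at $\pm\zeta_b$, it is $O(z^{n-1})$ at infinity, and by (\ref{dress}) it is of type $\phi_0$. The row $(p,q)=[f][m^0]^{-1}$ is therefore even in $z$, has no jumps, and is bounded at $0$. At infinity $p=O(z^{n-1})$ and $q=O(z^{n-2})$. So $p,q$ are polynomials in $x$ within the above degree bounds, and $f=(p,q)\,m^0$.

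Put $v(z)=z^{-1/2}\ee^{-\phi_0(z)}$. We have shown that $vf$, restricted to $S_0$, belongs to $\mathcal P$. After normalisation it is
\[
L_b(z^2)=\frac{v(z)}{v(\zeta_b)}\,l_b(z)\,k(z,\zeta_b),\qquad l_b(z)=\prod_{a\neq b}\frac{\zeta_a-z}{\zeta_a-\zeta_b},
\]
and $L_b(\zeta_a^2)=\delta_{ab}$. Thus evaluation at the $n$ points $\zeta_a^2$ is a bijection of $\mathcal P$ onto $\mathbb C^n$, which means $\cA(\zeta^2+s)\neq0$.

Computing the determinant in (\ref{KI}) in the basis $(L_b)$, we get
\[
\frac{\Delta(z^2)\,\cA(z^2+s)}{\Delta(\zeta^2)\,\cA(\zeta^2+s)}=\det\big(L_b(z_a^2)\big)_{a,b\in I}
=\cD\,\det\big(l_b(z_a)\big)_{a,b\in I}\prod_{a}\frac{v(z_a)}{v(\zeta_a)} .
\]
Since $\det(l_b(z_a))_{a,b\in I}=\Delta(z)/\Delta(\zeta)$, this is (\ref{exact}).

If some $\zeta_a$ coincide, approximate them by distinct $\zeta_a'$, keeping $\eps$ and $\alpha$ fixed. For the primed data $1-\cC$ is invertible, and $s'\to s$, $k'\to k$. Apply (\ref{exact}) to these data, with $I$ the set of all indices and $z_a^2+s'=\zeta_a^2+s$. The right-hand side tends to $1$, so $\cA(\zeta^2+s)\neq0$. Then (\ref{exact}) follows by continuity.
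\end{proof}

\begin{lem}\label{lem:coeff}
Put $\delta_k=-(2k-1)!!\sum_{a\in I}(z_a^{-2k-1}-\zeta_a^{-2k-1})$. The formal logarithm of the expansion of $\cD$ is
\begin{equation}\label{logD}
\sum_{\substack{g\geq0,\ B\geq1\\2g-2+B>0}}\frac{\eps^{2g-2+B}}{B!}\sum_{k_1,\dots,k_B}F_{g;k_1\dots k_B}(\rho)\,\delta_{k_1}\cdots\delta_{k_B}.
\end{equation}
\end{lem}

\begin{proof}
Let $\sum_p\eps^pd_p(\rho)$ be the difference of the two series. By Lemma~\ref{lem:small}, each $d_p$ is a polynomial in $\rho_0^{-1},\rho_1,\dots$. Its coefficients are holomorphic in $z_I,\zeta_I$ and do not depend on $n$ or on the remaining data. We may thus test it on special data.

Fix $n$ and positive $\zeta_a,z_a$, take $\alpha=1$, and let $\eps\downarrow0$. Since $h=1+O(\eps)$, these data are admissible with $\chi_j=\frac\pi4$. We have $\rho_l=\delta_{l,0}+\eps q_l$, where $q_l=\sum_a\zeta_a^{-2l-3}$. In Lemma~\ref{lem:Kon} the times of $\zeta$ are those of (\ref{Fgk}), with $t_0=0$ by (\ref{s}). The times of $z$ are $t_k+\eps\delta_k$. Comparing Lemma~\ref{lem:Kon} with (\ref{exact}) and using Taylor's formula, we find
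\[
\sum_p\eps^p\,d_p(1+\eps q_0,\eps q_1,\eps q_2,\dots)=0
\]
as a formal series in $\eps$.

Each order involves finitely many $q_l$. For large $n$ these fill an open set when $\zeta_I$ is kept fixed, because their Jacobian is a Vandermonde determinant up to non-zero factors. So each order vanishes identically in the $q_l$. The part of degree $r$ in the order $\eps^{p+r}$ is the $r$-th Taylor term of $d_p$ at $(1,0,0,\dots)$. Hence $d_p=0$.
\end{proof}

\section{Admissible coupling constants}\label{sec:rays}

We return to the data of the $\Phi^3_D$ model. By (\ref{count}), condition (A1) holds for small $b$ in all cases below, uniformly in $\cN$ and $V\geq1$. We shall use
\begin{equation}\label{h-sub}
h(z)=\rho_0+\eps\sum_a\frac{z^2}{\zeta_a^3(\zeta_a^2-z^2)} .
\end{equation}
On a non-real ray, and for $c$ close to a point of $(-1,\infty)$, one has $|\zeta_a^2-z^2|\geq C^{-1}(e_a^2+|z|^2)$. The $c$-derivatives of the summands in (\ref{h-sub}) are therefore $O(e_a^{-5})$, uniformly in $z$. Also $\partial_c\rho_0$ is bounded. Consequently
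\begin{equation}\label{dch}
|\partial_ch|\leq C\quad\text{on the ray, uniformly in $\cN$ and $V\geq1$.}
\end{equation}

\subsection{Real coupling}

\begin{lem}\label{lem:real}
Let $D\in\{2,4,6\}$ and $\lambda$ real with $0<|\lambda|<\lambda_c$. There are rays and $b>0$ for which the data are admissible whenever $V,\Lambda$ are large and $|c-c(\lambda)|$ is small.
\end{lem}

\begin{proof}
Here $\theta=\pi$. Take $(\beta_{-1},\beta_0,\beta_1)=(-\frac\pi8,\frac{2\pi}3,\frac{4\pi}3)$. Then $\chi_{-1}=-\frac{3\pi}8$, $\chi_0=\chi_1=0$, and $\ee^{\ii\chi_j}=\ee^{3\ii\beta_j}$. Each of the three angles has $\cos5\beta<0<\cos3\beta$. For $\zeta>0$ and $z=r\ee^{\ii\beta}$ we get
\[
\re\frac{\ee^{3\ii\beta}z^2}{\zeta^2-z^2}=\frac{r^2(\zeta^2\cos5\beta-r^2\cos3\beta)}{|\zeta^2-z^2|^2}\leq0 .
\]
Since $\eps<0$, formula (\ref{h-sub}) gives, for every real $c>-1$,
\begin{equation}\label{real-ineq}
\re(\ee^{\ii\chi_j}h(z))\geq\rho_0\cos\chi_j\qquad(z\in\ell_j).
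\end{equation}
At $c=c(\lambda)$ the number $\rho_0$ tends to its positive continuum value. Nearby complex $c$ are covered by (\ref{dch}).
\end{proof}

\subsection{Imaginary coupling}

In this case the estimate depends on the Moyal spectrum and, for $D=2$, on the normalisation (\ref{c}).

\begin{lem}\label{lem:imag}
The conclusion of Lemma~\ref{lem:real} holds for $D\in\{2,4\}$ and every imaginary $\lambda\neq0$.
\end{lem}

\begin{proof}
Here $\theta=0$. Take $(\beta_{-1},\beta_0,\beta_1)=(-\frac\pi3,\frac\pi3,\pi+\beta)$ with a small $\beta>0$, so that $\chi_{-1}=\chi_0=0$ and $\chi_1=3\beta$.

On a non-real ray the summands of (\ref{Wh}) are $O(e_a^{-3})$ and their $e_a$-derivatives are $O(e_a^{-4})$, uniformly in $z$. So $h$ tends uniformly to its continuum limit. By (\ref{dch}) it suffices to prove (A2) for this limit at $c=c(\lambda)>0$. With $g=|\lambda|^2$ and $\zeta=\sqrt{e^2+c}$ the limit is
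\[
h(z)=1+g\int_1^\infty\frac{\omega(e)\,de}{\zeta(\zeta^2-z^2)},\qquad\omega=2\ \ (D=2),\qquad\omega=e-1\ \ (D=4).
\]
On $\ell_{-1}$ and $\ell_0$ we have $\re z^2\leq0$, hence $\re h\geq1$.

Since $h$ is even, it remains to treat $z=r\ee^{\ii\beta}$. The imaginary part of $h$ is a Poisson integral in the variable $\zeta^2$, with density $g\omega/(2e\zeta)\leq g$. So $0\leq\im h\leq\pi g$. We claim that $\re h\geq1/(2\zeta_0)$ for all $r$, if $\beta$ is small. Granting this,
\[
\re(\ee^{3\ii\beta}h)\geq\frac{\cos3\beta}{2\zeta_0}-\pi g\sin3\beta,
\]
which is positive for small $\beta$.

To prove the claim put $q(y)=\int_1^\infty\frac{de}{e^2-y^2}=\frac{\operatorname{artanh}y}y$. For $y$ in the open first quadrant, the integral shows $\im q>0$. Moreover $\re q>0$, because $\operatorname{artanh}y$ lies in the same quadrant as $y$.

For $D=4$ we have $h=1+g\int_{\zeta_0}^\infty(1-\frac1e)\frac{d\zeta}{\zeta^2-z^2}$. The factor $1-\frac1e$ is an increasing function of $\zeta$ which vanishes at $\zeta_0$. Hence $h-1$ is a positive superposition of the functions $\int_t^\infty\frac{d\zeta}{\zeta^2-z^2}=q(z/t)/t$, and $\re h\geq1$.

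For $D=2$ and $r\leq\zeta_0$ the integrand has positive real part, so again $\re h\geq1$. For $r\geq\zeta_0$ we use $\frac z{\zeta(\zeta^2-z^2)}=\frac1{\zeta^2-z^2}-\frac1{\zeta(z+\zeta)}$ to write
\[
h(z)=1+\frac{2g}z\,q\big(\sqrt{z^2-c}\big)-\frac{2g}z\int_1^\infty\frac{de}{\zeta(z+\zeta)} .
\]
The middle term has positive real part, since $q$ and $z$ both lie in the first quadrant. Next, $|z+\zeta|\geq(\zeta_0+\zeta)\cos\frac\beta2$. By (\ref{c}) the last term therefore has modulus at most $(\zeta_0-1)/(\zeta_0\cos\frac\beta2)$. As $\beta\to0$ this tends to $1-1/\zeta_0$, which proves the claim.
\end{proof}

\subsection{Small complex coupling}

Let $\Theta_D=(-\frac{3\pi}2,\frac{3\pi}2)$ for $D\leq4$, and $\Theta_6=(0,\frac{3\pi}2)$.

\begin{lem}\label{lem:complex}
Let $c=c(\lambda)$ and let $\theta$ range over a compact subset of $\Theta_D$. There are $\lambda_0,b>0$ and finitely many systems of rays such that, for all $\cN$, $V\geq1$ and $0<|\lambda|\leq\lambda_0$, the data are admissible for one of these systems.
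\end{lem}

\begin{proof}
By compactness it suffices to work near one value of $\theta$. Take all $\chi_j$ equal to a number $\chi\in(-\frac\pi2,\frac\pi2)$ with $0<|\theta+\chi|<\pi$. Then $\beta_{-1}<0<\beta_0$ and no ray is real. For $D\leq4$ we have $h=1+O(\lambda^2)$ uniformly on the rays, which gives (A2).

For $D=6$ we can choose $\chi$ with $\frac\pi2<\theta+\chi<\pi$. The summand in (\ref{h-sub}) equals
\[
-e_a^{-3}\,1_{\{e_a\leq|z|\}}+O\big(e_a^{-3}\min(e_a^2/|z|^2,\,|z|^2/e_a^2)\big)+O(e_a^{-5}).
\]
Summing the errors over dyadic shells with (\ref{count}), we obtain uniformly on the rays
\begin{equation}\label{log}
h(z)=\rho_0+4\lambda^2L(|z|)+O(\lambda^2),\qquad L(r)=\frac1V\sum_{e_a\leq r}e_a^{-3}\geq0 .
\end{equation}
Here $\rho_0=1+O(\lambda^2)$. The logarithmic term has the favourable sign, because $\re(\ee^{\ii\chi}\lambda^2)=|\lambda|^2\cos(\theta+\chi-\pi)>0$. Hence $\re(\ee^{\ii\chi}h)\geq\cos\chi-O(|\lambda|^2)$.
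\end{proof}

\section{Correlation functions with $B\geq1$ boundaries}

\subsection{Removal of the cut-off and genus expansion}

\begin{thm}\label{thm:main}
Let $D\in\{2,4,6\}$ and $\lambda$ real with $0<|\lambda|<\lambda_c$, or let $D\in\{2,4\}$ and $\lambda\neq0$ imaginary. There are $V_0,\Lambda_0,c_0>0$, depending only on $D$ and $\lambda$, such that the following holds for $V\geq V_0$, $\Lambda\geq\Lambda_0$ and $|c-c(\lambda)|\leq c_0$.
\begin{itemize}
\item[(i)] $\cZ[0]\neq0$, and every Taylor coefficient of $\log(\cZ[J]/\cZ[0])$ converges as $\cN\to\infty$ at fixed $V$.
\item[(ii)] For every correlation function, for $\cN\leq\infty$ and all $K\geq1$,
\begin{equation}\label{remainder}
\Big|G-\sum_{g<K}V^{-2g}G^{(g)}\Big|\leq C^K(2K)!\;|\lambda|^{N+2B-4}\Big(\frac{|\lambda|^2}V\Big)^{2K}.
\end{equation}
The constant $C$ depends only on $D$, $\lambda$, $N$ and an upper bound for the $X_{a_i^\beta}$.
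\item[(iii)] Let $V,\Lambda\to\infty$ and $c\to c(\lambda)$ in any manner, with $X_{a_i^\beta}\to X_i^\beta$. Then $G$ converges to the continuum value of $G^{(0)}$. In particular, for $B\geq3$ the function $G_{|a^1|\dots|a^B|}$ converges to (\ref{planar}).
\item[(iv)] For $D=2$ there is exactly one $c=c_{\cN,V}$ in the disc for which $G_{|0|}=0$, the normalisation of \cite{GSW}. Statements (i)--(iii) hold with this choice.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:real} or \ref{lem:imag} the data are admissible, and $|\eps|\leq\eps_0$ for large $V$. Since $X_a+\sigma=\zeta_a^2+s$, Proposition~\ref{prop:exact} gives $\cZ[0]\neq0$.

Let $J$ be small and supported on a finite block $I\times I$. Let $z_a^2-c$, $a\in I$, be the eigenvalues of $X_I+4\lambda J$. We insert (\ref{exact}) into (\ref{Z}) and use
\[
\frac d{dz}\big(\phi_0(z)+\log\Pi(z)\big)=\frac z\eps\,\big(W(z)+\lambda\nu\big).
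\]
The terms with $\nu$ cancel, because $\sum_{a\in I}(z_a^2-\zeta_a^2)=4\lambda\tr J$. The result is
\begin{align}
\log\frac{\cZ[J]}{\cZ[0]}={}&-\frac V{2\lambda}\tr(eJ)-\frac1\eps\sum_{a\in I}\int_{\zeta_a}^{z_a}zW(z)\,dz\nonumber\\
&-\frac12\sum_{a,b\in I}\log\frac{(z_a+z_b)(\zeta_a+\zeta_b)}{(z_a+\zeta_b)(\zeta_a+z_b)}+\log\cD .\label{master}
\end{align}
Each term is symmetric in the $z_a$, hence holomorphic in $J$. No divergent quantity is left in this formula.

(i) As $\cN\to\infty$, the functions $W$ and $h$ converge. By dominated convergence, using (A2), $Q-1$ converges in $L^2\cap L^\infty$. The limit obeys the same small-norm bound. So $R$, $k$ and $\cD$ converge, and with them the Taylor coefficients of (\ref{master}).

(ii) Let $I$ consist of the $N$ indices of $G$. The function $\cD$ has a Gevrey expansion on a fixed ball in the variable $4\lambda J$. Since $\cD=1$ at $J=0$, each Taylor coefficient of $\log\cD$ is a polynomial in those of $\cD$. It therefore has a Gevrey expansion, which is given by (\ref{logD}).

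To extract $G$, keep only the entries of $J$ which occur in $\mathbb J_1,\dots,\mathbb J_B$. Then $X_I+4\lambda J$ is block diagonal, and block $\beta$ has the characteristic polynomial $\prod_i(y-X_{a_i^\beta})-(4\lambda)^{N_\beta}\mathbb J_\beta$. For holomorphic $f$, Cauchy's formula gives
\begin{equation}\label{divdiff}
\tr f(X_I+4\lambda J)-\tr f(X_I)=\sum_\beta\Big((4\lambda)^{N_\beta}\,\mathbb J_\beta\,f'[X_{a_1^\beta},\dots,X_{a_{N_\beta}^\beta}]+O(\mathbb J_\beta^2)\Big),
\end{equation}
where the brackets denote the divided difference. A product of $p$ such differences contributes to $\mathbb J_1\cdots\mathbb J_B$ only if $p=B$.

The second term of (\ref{master}) is one such difference, with $f'=-W/(2\eps)$. Together with the first term it gives $G^{(0)}$ for $B=1$. The third term is a double difference of $-\frac12\log(z_1+z_2)$, hence by Cauchy's formula a superposition of products with $p=2$. It gives $G^{(0)}$ for $B=2$.

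Each $\delta_k$ in (\ref{logD}) is a difference with $f'=\frac12(2k+1)!!\,z^{-2k-3}$. Thus only the orders $\eps^{2g-2+B}$ contribute. They give $V^{-2g}G^{(g)}$, since
\[
V^{B-2}(2\lambda)^B\eps^{2g-2+B}=V^{-2g}(-2\lambda)^{4g+3B-4}.
\]
Truncating the Gevrey expansion before the order $2K-2+B$ proves (\ref{remainder}). The bound is uniform in $\cN$ and so passes to the limit.

(iii) Take $K=1$ in (\ref{remainder}). The function $W$ and the $\rho_l$ tend to their continuum values, and Lemma~\ref{lem:planar} applies.

(iv) $G_{|0|}$ is holomorphic in $c$. As $V,\Lambda\to\infty$ it tends, uniformly on the disc, to the continuum value of $(W(\zeta_0)-1)/(2\lambda)$. This function vanishes at $c(\lambda)$ by (\ref{c}). The zero is simple, because direct differentiation gives $\frac d{dc}W(\zeta_0)=\rho_0/(2\zeta_0)\neq0$. Decrease $c_0$ and increase $V_0,\Lambda_0$. Rouch\'e's theorem then gives a unique zero $c_{\cN,V}$, also for $\cN=\infty$, and it tends to $c(\lambda)$. By Vitali's theorem the convergence in (i) is locally uniform in $c$. So $c_{\cN,V}$ and the Taylor coefficients at $c_{\cN,V}$ converge as $\cN\to\infty$.
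\end{proof}

For real $\lambda$ and real $c$ all $G^{(g)}$ are real. Choosing $K$ proportional to $V$ in (\ref{remainder}) shows that $\im G=O(\ee^{-V/C'})$. In $D=2$ the interval in Theorem~\ref{thm:main} is maximal, since $G^{(0)}(X^1|X^2|X^3)$ is proportional to $1/\rho_0$ and diverges at $\pm\lambda_c$.

\subsection{Borel summability}

\begin{thm}\label{thm:Borel}
Let $D\in\{2,4,6\}$ and $c=c(\lambda)$, and let $\theta$ range over a compact interval in $\Theta_D$. There is $\lambda_0>0$ such that (i) and (ii) of Theorem~\ref{thm:main} hold for all $V\geq1$, all $\cN$ and $0<|\lambda|\leq\lambda_0$, with $C$ independent of $\lambda$. In this sector $\lambda^{2-N}G$ is holomorphic in $\lambda^2$, and
\begin{equation}\label{Watson}
\Big|\lambda^{2-N}G-\sum_{p<K}g_p\lambda^{2p}\Big|\leq C^{K+1}K!\,|\lambda|^{2K}\qquad(K\geq0),
\end{equation}
uniformly in $V\geq1$ and $\cN\leq\infty$. Here $g_p$ is the sum of the renormalised Feynman graphs of all genera at the given order.

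Consequently $\lambda^{2-N}G$ is the Borel sum of its perturbation series in every direction $\arg\eps\in(-\pi,\pi)$ if $D\leq4$, and in every direction $\arg\eps\in(\frac\pi2,\pi)$ if $D=6$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:complex} gives admissibility, and $|\eps|\leq4\lambda_0^2$. So the proof of (i) and (ii) applies with uniform constants. Holomorphy is clear for finite $\cN$ and follows from Vitali's theorem for $\cN=\infty$.

On a full disc $|\lambda^2|\leq r_0$, condition (A1) holds and $|\rho_0|\geq\frac12$. By the last statement of Lemma~\ref{lem:small}, $\lambda^{2-N}G^{(g)}$ is $\lambda^{4g}$ times a holomorphic function of $\lambda^2$ on this disc, bounded by $C^{g+1}(2g)!$. Use (\ref{remainder}) with $\lceil K/2\rceil$ in place of $K$. Then replace each of the retained terms by its Taylor polynomial of degree less than $K$ in $\lambda^2$. Cauchy's estimates give (\ref{Watson}), with coefficients $g_p$ which converge as $\cN\to\infty$.

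For fixed finite $\cN$ we have $h=1+O(\lambda^2)$ also in $D=6$. So the same series is asymptotic at $\theta=0$. There, for small $\lambda$, (\ref{Z}) is an integral over Hermitean matrices with positive quadratic form, and its asymptotic series is the Feynman expansion. This identifies the $g_p$.

The last statement is Watson's theorem \cite{Sokal}. It says that holomorphy and the bounds (\ref{Watson}) in a sector of opening greater than $\pi$ imply Borel summability, to the given function, along the bisector.
\end{proof}

The Laplace integral in a direction $\arg\eps\in(\frac\pi2,\pi)$ converges for small real $\lambda$. In all three dimensions the theory with small real coupling is therefore a lateral Borel sum of its perturbation series.

\subsection{Arbitrary volume}

\begin{prop}\label{prop:allV}
Fix any $V>0$ and let $c=c(\lambda)$. Let $\mathcal I$ be either the half-axis $\ii\mathbb R_+$, if $D\leq4$, or an interval $(0,\lambda_1)\subset(0,\lambda_c)$ on which $\rho_0$ is positive at $\cN=\infty$. For all $\lambda\in\mathcal I$ outside a discrete subset, $\cZ[0]\neq0$ for large $\cN$, and all Taylor coefficients of $\log(\cZ[J]/\cZ[0])$ converge as $\cN\to\infty$.
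\end{prop}

\begin{proof}
The bound (\ref{count}) now holds with a constant depending on $V$. Use the rays of Lemma~\ref{lem:real} in the real case, and those of Lemma~\ref{lem:imag} with $\beta=\frac\pi{12}$ in the imaginary case. On a segment $(0,\lambda']\subset\mathcal I$ the data are weakly admissible for large $\cN$, with uniform $b$ and $\delta$. In the real case this follows from (\ref{real-ineq}). In the imaginary case $\rho_0\geq1$, and $h\to1$ along the rays uniformly in $\cN$.

For $\cN=\infty$ weak admissibility persists in a complex neighbourhood of any compact subsegment. For $D\leq4$ we still have $h\to1$. For $D=6$ use (\ref{log}), together with $L(r)\to\infty$ and $\cos3\beta_j>0$. So $1-\cC$ is a holomorphic family of Fredholm operators on this neighbourhood.

For small $\lambda\in\mathcal I$ all of (A2) holds, and $1-\cC$ is invertible by the small-norm estimate of Lemma~\ref{lem:small}. By the analytic Fredholm theorem it is invertible outside a discrete set. At every other $\lambda\in\mathcal I$, the convergence of $Q-1$ in $L^2\cap L^\infty$ gives invertibility for large finite $\cN$ and convergence of $R$. Now apply Proposition~\ref{prop:exact} and (\ref{master}).
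\end{proof}

\section{Summary}

The planar solution of \cite{GSW,GSW2} is the limit of a convergent, renormalised matrix integral, and its corrections are given by the genus expansion with a factorial remainder bound. This holds for all subcritical real couplings in $D=2,4,6$ and for all imaginary couplings in $D=2,4$. At small coupling the theory without cut-off is recovered from its perturbation series by Borel summation. This includes the just renormalisable $\Phi^3_6$ model with real coupling, which is not Gaussian by (\ref{planar}).

The construction has the following limits. The integrand is complex, and we make no positivity claim at finite $V$. For $D=6$ and imaginary coupling, $Z^{-1/2}=\alpha$ changes sign at a finite cut-off; this is a Landau pole, and our theorems do not cover that case. We have not shown that the exceptional set of Proposition~\ref{prop:allV} is empty. Finally, (\ref{remainder}) does not decide whether the genus expansion itself is Borel summable, a question raised in \cite{GHW}.

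\end{document}
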